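# Alexandrov–Fenchel Inequalities In Minkowski Spacetime By An Expanding Flow Of Support Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine which Alexandrov–Fenchel inequalities extend from convex hypersurfaces of $\mathbb R^{n+1}$ to null convex submanifolds of codimension two in Minkowski spacetime. The $k$-th mean curvature is weighted by $1+\lambda|Dt|^2$, where $t$ is the time function, so that $k=\lambda=1$ gives the Gibbons–Penrose inequality. For $0\le l<k\le n-1$, we prove that the sharp comparison with the $l$-th total mean curvature holds if and only if $l=k-1$, $k\le \frac n2+1$ and $\lambda\ge\frac{n+2}{2(n-k+2)}$. A refined form reduces on light cones to sharp Sobolev inequalities of Beckner. The proof uses the limit of a scale-invariant expanding flow as a test function.

**Contents.** 1. Introduction. 2. Preliminary. 3. A Priori Estimates. 4. An Integral Inequality On The Sphere. 5. Proof Of The Main Theorems. 6. Reference.

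## 1. Introduction

Expanding curvature flows have long been a tool for proving geometric inequalities. Gerhardt [8] and Urbas [21] showed that such flows make star-shaped or convex hypersurfaces round, and Guan and Li [11] used this to extend the Alexandrov–Fenchel inequalities to $k$-convex star-shaped domains. For recent results in the sphere and in hyperbolic space, see [13, 25]. Ding and Li [7] studied the speeds $u^\alpha f^\beta$, where $u$ is the support function and $f$ is a function of degree one in the principal radii. When $\alpha+\beta=1$, their equation involves only derivatives of $\log u$, and the maximum principle controls both $u^{\alpha-1}f^\beta$ and $|\nabla\log u|$.

In Minkowski spacetime, the first inequality of Alexandrov–Fenchel type was conjectured by Penrose [15] for collapsing null shells. Gibbons [9] identified it with Minkowski's inequality for surfaces in a time slice. Sections of light cones were treated by Tod [20] and by Mars and Soria [14], who obtained the optimal form for cones from Beckner's inequality [1]. Further cases are in [3, 14]. Recently Wan and Wang [23] proved the conjecture, in a strengthened form, in all dimensions. Wang, Wang and Zhang [24] established Minkowski formulae and Alexandrov theorems for higher order mean curvatures in codimension two. To our knowledge, the corresponding higher order inequalities have remained unknown.

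Let $\mathbb R^{1,n+1}$, $n\ge2$, carry the metric $-dt^2+|dZ|^2$. Let $X=(t,Z):S^n\to\mathbb R^{1,n+1}$ be a smooth spacelike immersion of a closed connected manifold $S$, with connection $D$ and measure $d\mu$. Suppose that $L=(-1,\nu)$, $|\nu|=1$, is a null normal field, and put $\chi=\langle dL,dX\rangle$. We call $S$ *null convex* if $\chi\ge0$, and *uniformly null convex* if $\chi>0$. Null convexity means that the past light rays in the direction $L$ have no focal points.

Let $\sigma_j$ be the $j$-th elementary symmetric function, $\omega_n=|\mathbb S^n|$, and
$$\mathcal I_j=\frac1{\binom nj\omega_n}\int_S\sigma_j(\chi)\,d\mu .$$
If $\theta_+$ is the expansion along the null normal $L_+$ with $\langle L,L_+\rangle=2$, the Gibbons–Penrose inequality reads
$$\int_S\theta_+\,d\mu=\int_S\sigma_1(\chi)(1+|Dt|^2)\,d\mu\ \ge\ n\,\omega_n^{1/n}|S|^{\frac{n-1}n}.\tag{1.1}$$
We ask for which $k$, $l$ and $\lambda$ one has
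$$\frac1{\binom nk\omega_n}\int_S\sigma_k(\chi)\big(1+\lambda|Dt|^2\big)\,d\mu\ \ge\ \mathcal I_l^{\frac{n-k}{n-l}}.\tag{1.2}$$
For constant $t$ these are the classical Alexandrov–Fenchel inequalities. Our main result is a complete answer.

**Theorem 1.1.** *Let $n\ge2$, $0\le l<k\le n-1$ and $\lambda\in\mathbb R$. Then (1.2) holds for every null convex $S$ if and only if*
$$l=k-1,\qquad k\le\frac n2+1,\qquad \lambda\ge\Lambda:=\frac{n+2}{2(n-k+2)}.\tag{1.3}$$
*Under (1.3), a uniformly null convex $S$ gives equality if and only if it is a round sphere in a slice $\{t=\mathrm{const}\}$.*

Sufficiency follows from a stronger inequality. Let $T_j=T_j(\chi)$ be the Newton tensors. For $\chi>0$ define
$$P_k=T_k^2\Big(T_k+\frac{n-k}{n-k+2}\,\chi T_{k-1}\Big)^{-1},\qquad\text{so that}\qquad 0<P_k<T_k<\sigma_k(\chi)I.\tag{1.4}$$

**Theorem 1.2.** *Let $1\le k\le\min\{n-1,\frac n2+1\}$ and let $S$ be uniformly null convex. Then*
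$$\frac1{\binom nk\omega_n}\int_S\big(\sigma_k(\chi)+\Lambda P_k(Dt,Dt)\big)\,d\mu\ \ge\ \mathcal I_{k-1}^{\frac{n-k}{n-k+1}}.\tag{1.5}$$
*With $T_k$ in place of $P_k$, the inequality holds for every null convex $S$.*

Note that $\Lambda\le1$ exactly when $k\le\frac n2+1$. Thus Penrose's weight $\lambda=1$ works whenever any weight does. The case $k=1$ of our inequalities may overlap with the strengthening in [23], and we claim no priority for it. The new content is the range $k\ge2$ and the necessity of (1.3).

As an example, let $S$ be a section $X=(-r,rx)$, $x\in\mathbb S^n$, of a light cone. Then $\chi=r^{-1}I$ and $\Lambda P_k=\frac12T_k$. With $f=r^{(n-k)/2}$ and $s=2+\frac2{n-k}$, (1.5) becomes
$$\frac1{\omega_n}\int_{\mathbb S^n}\Big(f^2+\frac{s-2}n|\nabla f|^2\Big)\ \ge\ \Big(\frac1{\omega_n}\int_{\mathbb S^n}f^s\Big)^{2/s}.$$
This is Beckner's inequality with its best constant, and $k=\frac n2+1$ is the critical Sobolev exponent. More special cases are collected below.

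**Corollary 1.3.** *Let $S$ be null convex.*

(i) *The following inequality holds, and the constant on the right is the largest possible:*
$$\int_S\theta_+\,d\mu-n\,\omega_n^{1/n}|S|^{\frac{n-1}n}\ \ge\ \frac n{2(n+1)}\int_S\sigma_1(\chi)|Dt|^2d\mu .$$

(ii) *If $n\ge3$, the scalar curvature of $S$ satisfies*
$$\int_S\mathrm{Scal}\,d\mu\ \ge\ n(n-1)\,\omega_n\,\mathcal I_1^{\frac{n-2}{n-1}}.$$

**Corollary 1.4.** *Let $\Sigma$ be a closed connected hypersurface of $\mathbb H^{n+1}$ with unit normal $\mathbf n$ and principal curvatures $\kappa_i\ge-1$. Put $V=\cosh\operatorname{dist}(o,\cdot)$ for a point $o$, and $v=\partial_{\mathbf n}V$. For $k$ as in Theorem 1.2,*
$$\frac1{\binom nk\omega_n}\int_\Sigma\frac{(V-v)\,\sigma_k(\kappa+1)}{(V+v)^{k-1}}\ \ge\ \bigg(\frac1{\binom n{k-1}\omega_n}\int_\Sigma\frac{\sigma_{k-1}(\kappa+1)}{(V+v)^{k-1}}\bigg)^{\frac{n-k}{n-k+1}}.$$

For $k=1$ this is equivalent to the hyperbolic case of the inequality of Brendle, Hung and Wang [2], who assume that $\Sigma$ is star-shaped and mean convex.

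We now describe the method. Throughout the paper,
$$m=n-k+1\ge2,\qquad a=\frac k{n+2},\qquad c=\frac{m+1}{2(n+2)},\qquad F=\Big(\sigma_m\Big/\binom nm\Big)^{1/m}.$$
Then
$$a+2c=1,\qquad nc-a=\frac{m-1}2,\qquad \Lambda=\frac1{4c}.\tag{1.6}$$
We take a scale-invariant speed $u^\alpha F^\beta$, $\alpha+\beta=1$, as in [7], insert a positive function $\psi$ determined by $S$, and shift the principal radii:
$$\partial_\tau u=\sqrt a\,\psi\,u^{1/2}F^{1/2}\big(\nabla^2u+uI-\varrho I\big),\qquad \varrho=2cu+\frac ca\frac{|\nabla u|^2}u,\qquad u(\cdot,0)=1.$$
For $k=1$ this is an expanding flow of uniformly convex hypersurfaces with support function $u$. Following [7] we pass to the logarithm $\varphi=a^{-1}\log u$, which solves
$$\partial_\tau\varphi=\psi F^{1/2}(M[\varphi]),\qquad \varphi(\cdot,0)=0,\tag{1.7}$$
where
$$M[\varphi]=\nabla^2\varphi+a\nabla\varphi\otimes\nabla\varphi+(1-c|\nabla\varphi|^2)I.$$
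In the limit, $\sigma_m(M[\varphi])$ is a constant multiple of a prescribed function. An integral identity bounds that constant from below. Gårding's inequality then compares $M[\varphi]$ with the radii of $S$, and the shift absorbs the terms containing $Dt$.

Comparison with the solution of an auxiliary Monge–Ampère or Hessian equation is an established idea; see Gromov [10], Chang and Wang [5], Qiu and Xia [16] and Serre [19]. The ingredients introduced here are the tensor $M[\varphi]$ with the constants (1.6) and the identity of Section 4.

The paper proceeds as follows. Section 2 transfers the problem to the sphere. Section 3 proves that (1.7) converges after normalization. Section 4 contains the integral identity, and Section 5 proves the theorems and corollaries.

## 2. Preliminary

For a symmetric $n\times n$ matrix $A$, the Newton tensors are
$$T_j(A)^{is}=\frac{\partial\sigma_{j+1}}{\partial A_{is}}=\frac1{j!}\,\delta^{i\,i_1\dots i_j}_{s\,s_1\dots s_j}A_{i_1s_1}\cdots A_{i_js_j},\qquad T_{-1}=0.$$
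They satisfy (see [17])
$$T_j=\sigma_jI-AT_{j-1},\qquad \operatorname{tr}T_j=(n-j)\sigma_j,\qquad T_{j-1}:A=j\sigma_j.\tag{2.1}$$
If $A$ has eigenvalues $b_1,\dots,b_n$, then $T_j$ has eigenvalues $\sigma_j(b|i)$, where $b_i$ is omitted.

On the cone $\Gamma_m=\{\sigma_1,\dots,\sigma_m>0\}$, the tensors $T_0,\dots,T_{m-1}$ are positive definite. The function $F$ is concave there and vanishes on $\partial\Gamma_m$; see [4]. Concavity and homogeneity give $F(M)\le F^{ij}(B)M_{ij}$ for $B,M\in\Gamma_m$. Hence $\sum_iF^{ii}\ge1$, and we have Gårding's inequality
$$T_{m-1}(B):M\ \ge\ m\,\sigma_m(B)^{\frac{m-1}m}\sigma_m(M)^{\frac1m}.\tag{2.2}$$

**Lemma 2.1.** *Let $A$ be a symmetric tensor on a Riemannian $n$-manifold such that, for some vector fields $w$ and $v$,*
$$A_{ij,s}-A_{is,j}=(A_{is}w_j-A_{ij}w_s)+(\delta_{ij}v_s-\delta_{is}v_j).$$
*Then $\operatorname{div}T_j(A)=(n-j)T_{j-1}(A)v-jT_j(A)w$ for $0\le j\le n-1$.*

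*Proof.* The case $j=0$ is trivial. For $j\ge1$,
$$\nabla_sT_j^{is}=\frac1{(j-1)!}\,\delta^{i\,i_1\dots i_j}_{s\,s_1\dots s_j}A_{i_1s_1,s}A_{i_2s_2}\cdots A_{i_js_j}.$$
By antisymmetry in $s$ and $s_1$, we may replace $A_{i_1s_1,s}$ by $-A_{i_1s_1}w_s+\delta_{i_1s_1}v_s$. The first term gives $-jT_jw$. In the second, contracting the Kronecker symbol gives $(n-j)T_{j-1}v$. ∎

Next we describe $S$ by a support function, as in [14]. Put $r=-t$. Since $L$ is normal,
$$dZ=\Pi+\nu\,dr,$$
where $\Pi$ takes values in $\nu^\perp$. The induced metric is $|\Pi|^2$, and $d\nu=\Pi\circ\chi$.

Suppose that $\chi>0$. Then $\nu:S\to\mathbb S^n$ is a covering map, hence a diffeomorphism, and we use $x=\nu$ as parameter. Let $\nabla$ and $dx$ refer to the round metric. The map $Y=Z-rx$ satisfies $\langle dY,x\rangle=0$, so $Y=hx+\nabla h$ with $h=\langle Y,x\rangle$. It follows that $\Pi$ equals
$$B=\nabla^2h+(h+r)I,\qquad\text{and}\qquad\chi=B^{-1},\qquad d\mu=\det B\,dx.\tag{2.3}$$
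Conversely, any smooth $h,r$ with $B>0$ define a uniformly null convex immersion $X=(-r,\nabla h+(h+r)x)$.

The tensor $\nabla^2h+hI$ is Codazzi. So Lemma 2.1 applies to $B$ with $w=0$ and $v=\nabla r$, and gives
$$\operatorname{div}T_{m-1}(B)=k\,T_{m-2}(B)\nabla r.\tag{2.4}$$

Let $b_i$ be the eigenvalues of $B$ and $\kappa_i=1/b_i$. In an eigenbasis which is orthonormal for the induced metric, $Dt$ has components $-r_i/b_i$. Also
$$\det B\ \sigma_k(\kappa|i)=b_i\sigma_{m-2}(b|i),\qquad \det B\ \kappa_i\sigma_{k-1}(\kappa|i)=\sigma_{m-1}(b|i).$$
Set
$$\vartheta=\frac{m-1}{m+1},\qquad N=BT_{m-2}(B)+\vartheta T_{m-1}(B)>0,\qquad \xi=T_{m-2}(B)\nabla r.$$
Then
$$\begin{aligned}\sigma_k(\chi)\,d\mu&=\sigma_{m-1}(B)\,dx,&\qquad \sigma_{k-1}(\chi)\,d\mu&=\sigma_m(B)\,dx,\\ |Dt|^2&=|B^{-1}\nabla r|^2,&\qquad P_k(Dt,Dt)\,d\mu&=N^{-1}(\xi,\xi)\,dx.\end{aligned}\tag{2.5}$$

**Lemma 2.2.** *Every null convex immersion, together with its null normal, is a $C^\infty$ limit of uniformly null convex ones.*

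*Proof.* Fix $R>\max r$ and let $Y=Z+(R-r)\nu$. Then $dY=\Pi\circ(I+(R-r)\chi)$. So $Y$ is an immersion into $\mathbb R^{n+1}$ with normal $\nu$ and Weingarten map $W=\chi(I+(R-r)\chi)^{-1}\ge0$.

By Sacksteder's theorem [18], a closed connected hypersurface of dimension $n\ge2$ with nonnegative sectional curvature is embedded and bounds a convex body. Let $g$ be the gauge function of this body with respect to an interior point, taken as origin. The hypersurfaces $\{g+\varepsilon|\cdot|=1\}$ are uniformly convex and have parametrizations $Y_\varepsilon\to Y$ in $C^\infty$.

Put $X_\varepsilon=(-r,\,Y_\varepsilon-(R-r)\nu_\varepsilon)$. The eigenvalues of $I-(R-r)W$ are positive, hence so are those of $I-(R-r)W_\varepsilon$ for small $\varepsilon$. Thus $X_\varepsilon$ is spacelike with null normal $(-1,\nu_\varepsilon)$, and $\chi_\varepsilon=W_\varepsilon(I-(R-r)W_\varepsilon)^{-1}>0$. ∎

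**Lemma 2.3.** *We have*
$$\int_S\theta_+=\int_S\sigma_1(\chi)(1+|Dt|^2),\qquad \int_S\mathrm{Scal}=2\int_S\big(\sigma_2(\chi)+T_2(\chi)(Dt,Dt)\big).$$

*Proof.* Let $\chi_+=\langle dL_+,dX\rangle$, so that $D^2X=-\frac12(\chi_+L+\chi L_+)$. The spacetime differential $dt$ has squared length $-1$, which gives $dt(L_+)=1+|Dt|^2$. Therefore
$$\chi_+=(1+|Dt|^2)\chi+2D^2t.$$
Taking the trace proves the first formula.

Since $dt(L)$ is constant, $dL(e)=dX(\chi e)+\chi(e,Dt)L$. The tangential part of $d(dL)=0$ is the hypothesis of Lemma 2.1 for $\chi$, with $w=-\chi Dt$ and $v=0$. Hence $\operatorname{div}T_1=T_1\chi Dt$. The Gauss equation reads $\mathrm{Scal}=T_1(\chi):\chi_+$. Integration by parts and (2.1) give the second formula. ∎

## 3. A Priori Estimates

Fix a smooth function $\psi>0$ on $\mathbb S^n$. Since $M[0]=I$, problem (1.7) has a smooth solution with $M=M[\varphi]\in\Gamma_m$ on a maximal interval $[0,\tau^*)$. We write
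$$p=\nabla\varphi,\qquad q=|p|^2,\qquad G=F^{1/2}(M),\qquad \gamma=\frac\psi{2G}.$$
The linearized operator is $\mathcal Lv=\partial_\tau v-\gamma F^{ij}\dot M[v]_{ij}$, where
$$\dot M[v]=\nabla^2v+a(p\otimes\nabla v+\nabla v\otimes p)-2c\langle p,\nabla v\rangle I.$$
In this section $C$ denotes constants depending only on $n$, $k$ and $\psi$. The first estimate is the analogue of [7, Lemma 3.2].

**Lemma 3.1.** *Along (1.7), $\min\psi\le\partial_\tau\varphi\le\max\psi$. In particular $F(M)$ and $\gamma$ lie between $1/C$ and $C$.*

*Proof.* The equation does not contain $\varphi$ undifferentiated, so $Q=\partial_\tau\varphi$ satisfies $\mathcal LQ=0$. As $Q(\cdot,0)=\psi$, the maximum principle gives the claim. ∎

The gradient and the Hessian are estimated together. The auxiliary function is the one used by Chen [6] for elliptic equations.

**Lemma 3.2.** *Along (1.7), $|\nabla\varphi|+|\nabla^2\varphi|\le C$.*

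*Proof.* Since $m\ge2$, we have $\sigma_1(M),\sigma_2(M)>0$. By (1.6),
$$|M|\le\sigma_1(M)=\Delta\varphi+n-\frac{m-1}2\,q.\tag{3.1}$$
In particular $q\le C(1+|\nabla^2\varphi|)$. Commuting derivatives on the unit sphere gives
$$2\nabla_pM=\dot M[q]-2(\nabla^2\varphi)^2+2(p\otimes p-qI),\tag{3.2}$$
$$\begin{aligned}\Delta M={}&\dot M[\Delta\varphi]+2a(\nabla^2\varphi)^2-2c|\nabla^2\varphi|^2I\\&+2n\nabla^2\varphi-2(\Delta\varphi)I+2(n-1)(a\,p\otimes p-cqI).\end{aligned}\tag{3.3}$$
As in [7, Lemma 3.3], the last term of (3.2) is nonpositive. From $\partial_\tau q=2G\langle p,\nabla\psi\rangle+2\gamma F^{ij}\nabla_pM_{ij}$ we get
$$\mathcal Lq\le-2\gamma F^{ij}\varphi_{is}\varphi_{js}+C\sqrt q.\tag{3.4}$$

By concavity, $2G\Delta G+2|\nabla G|^2=\Delta(F(M))\le F^{ij}\Delta M_{ij}$. Thus
$$\begin{aligned}\partial_\tau\Delta\varphi&\le\gamma F^{ij}\Delta M_{ij}-\frac\psi G|\nabla G|^2+2\langle\nabla\psi,\nabla G\rangle+G\Delta\psi\\&\le\gamma F^{ij}\Delta M_{ij}+C.\end{aligned}\tag{3.5}$$

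Consider $W=\Delta\varphi+aq$. When (3.3)–(3.5) are combined, the terms $F^{ij}\varphi_{is}\varphi_{js}$ cancel. Using $\sum F^{ii}\ge1$, Lemma 3.1 and the bound for $q$, we obtain
$$\mathcal LW\le\gamma\sum_iF^{ii}\Big(-2c|\nabla^2\varphi|^2+C(1+|\nabla^2\varphi|)\Big).$$
Let $\tau'<\tau^*$. If the maximum of $W$ on $\mathbb S^n\times[0,\tau']$ is attained at a positive time, then $\mathcal LW\ge0$ at that point. So $|\nabla^2\varphi|\le C$ and $W\le C$ there. Since $W(\cdot,0)=0$, it follows that $\Delta\varphi\le W\le C$ everywhere. Now (3.1) bounds $q$ and $|M|$, and hence $|\nabla^2\varphi|$. ∎

By these lemmas, $M$ stays in a compact subset of $\Gamma_m$. So (1.7) is uniformly parabolic, and it is concave in $\nabla^2\varphi$. On each time interval of length two we may subtract a constant from $\varphi$ and apply the Krylov–Evans and Schauder estimates [12]. Hence $\tau^*=\infty$, and all derivatives of $\varphi$ of positive order are bounded uniformly in time.

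The functions $Q-\min Q(\cdot,\tau)$ and $\max Q(\cdot,\tau)-Q$ are nonnegative solutions of $\mathcal Lv=0$ after time $\tau$. Apply the parabolic Harnack inequality to both, between the times $\tau+\frac12$ and $\tau+1$, and add the results. This gives
$$\operatorname{osc}Q(\cdot,\tau)\le C\big(\operatorname{osc}Q(\cdot,\tau)-\operatorname{osc}Q(\cdot,\tau+1)\big).$$
Thus $Q$ tends exponentially to a constant, which is positive by Lemma 3.1. Consequently $\varphi$ minus its mean converges uniformly, and by interpolation smoothly. Taking $\psi=\rho^{-1/(2m)}$, we arrive at the following statement.

**Theorem 3.3.** *Let $\rho>0$ be smooth on $\mathbb S^n$ and $\psi=\rho^{-1/(2m)}$. The solution of (1.7) exists for all time. After subtraction of its mean, it converges in $C^\infty$ to a function $\varphi$ such that $M[\varphi]\in\Gamma_m$ and $\sigma_m(M[\varphi])=\lambda_0\rho$ for a constant $\lambda_0>0$.*

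## 4. An Integral Inequality On The Sphere

This section gives the lower bound for $\lambda_0$. The restriction on $k$ enters only here, through
$$d:=2c-a=\frac{n+2-2k}{n+2}\ge0.$$

**Proposition 4.1.** *Let $k\le\frac n2+1$. There are polynomials $R_1,\dots,R_{m-1}$, with nonnegative coefficients and $R_j(0)=0$, such that for every $\varphi\in C^\infty(\mathbb S^n)$ and $M=M[\varphi]$,*
$$\int_{\mathbb S^n}\sigma_m(M)\,dx=\binom nm\omega_n+\frac1m\sum_{j=1}^{m-1}\int_{\mathbb S^n}R_j(q)\,T_{j-1}(M)(p,p)\,dx.\tag{4.1}$$
*In particular, $\int\sigma_m(M)\,dx\ge\binom nm\omega_n$ if $M\in\Gamma_m$ everywhere.*

*Proof.* Write $\sigma_j=\sigma_j(M)$, $T_j=T_j(M)$, $\Theta_j=T_j(p,p)$ and $y=1+cq$. Thus $\Theta_{-1}=0$ and $\Theta_0=q$.

*Step 1: two pointwise formulas.* The definition of $M$ gives
$$\nabla q=2Mp-2(1+(a-c)q)p.$$
Since $\varphi_{ij,s}-\varphi_{is,j}=\delta_{is}p_j-\delta_{ij}p_s$, the tensor $M$ satisfies the hypothesis of Lemma 2.1 with
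$$w=ap,\qquad v=-p+a(1-cq)p-c\nabla q=-cdq\,p-2cMp.$$
The last equality uses $a+2c=1$. By Lemma 2.1 and (2.1), for $1\le j\le m$,
$$\begin{aligned}\langle\operatorname{div}T_{j-1},p\rangle&=-(n-j+1)\big(cdq\,\Theta_{j-2}+2c(q\sigma_{j-1}-\Theta_{j-1})\big)-(j-1)a\,\Theta_{j-1},\\ T_{j-1}:\nabla^2\varphi&=j\sigma_j-a\,\Theta_{j-1}-(n-j+1)(1-cq)\sigma_{j-1}.\end{aligned}$$
Adding these, we find
$$\begin{aligned}\operatorname{div}(T_{j-1}p)={}&j\sigma_j-(n-j+1)y\,\sigma_{j-1}+\big(2c(n-j+1)-aj\big)\Theta_{j-1}\\&-(n-j+1)cdq\,\Theta_{j-2}.\end{aligned}\tag{4.2}$$
The formula for $\nabla q$ also gives
$$\langle\nabla q,T_{j-1}p\rangle=2q\sigma_j-2\Theta_j-2(1+(a-c)q)\Theta_{j-1}.\tag{4.3}$$

*Step 2: elimination of $\sigma_1,\dots,\sigma_{m-1}$.* Let $\mathcal D_j=j+2q\,\partial_q$ act on polynomials in $q$. It multiplies $q^i$ by $j+2i$. So for $j\ge1$ it is invertible, and its inverse preserves nonnegativity of coefficients.

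Define polynomials by $f_{m+1}=0$, $f_m=1$ and
$$\mathcal D_jf_j=(n-j)yf_{j+1}\quad(1\le j\le m-1),\qquad \mathcal D_0f_0=nyf_1-nf_1(0).\tag{4.4}$$
The polynomial $f_0$ is determined up to a constant, and only $f_0'$ will be used. Evaluating at $q=0$ gives $nf_1(0)=n\binom{n-1}{m-1}=m\binom nm$.

Multiply (4.2) by $f_j(q)$ and (4.3) by $f_j'(q)$, and sum over $j$. By (4.4), the terms with $\sigma_1,\dots,\sigma_{m-1}$ cancel, and the term with $\sigma_0$ is $-nyf_1=-m\binom nm-2f_0'\Theta_0$. Hence
$$\sum_{j=1}^m\operatorname{div}\big(f_j(q)T_{j-1}p\big)=m\sigma_m-m\binom nm-\sum_{j=1}^mR_j\Theta_{j-1},\tag{4.5}$$
where
$$R_j=2f_{j-1}'+2(1+(a-c)q)f_j'+\big(aj-2c(n-j+1)\big)f_j+(n-j)cdq\,f_{j+1}.$$

*Step 3: the sign of $R_j$.* Put
$$K_j=f_{j-1}'+yf_j'+c(2j-1-n)f_j.$$
Substituting $a=2c-d$ and using (4.4), we get
$$R_m=2K_m-md,\qquad R_j=2K_j-(n-j)d\,f_{j+1}\quad(j<m).\tag{4.6}$$
Since $f_{m-1}=k\big(\frac1{m-1}+\frac{cq}{m+1}\big)$ and $a=\frac{2ck}{m+1}$,
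$$2K_m=2c\Big(\frac k{m+1}+m-k\Big)=m(2c-a)=md.$$
So $R_m=0$.

Differentiating (4.4) gives $\mathcal D_{j+2}f_j'=(n-j)(yf_{j+1})'$ for $0\le j\le m-1$. Thus, for $1\le j\le m-1$,
$$\begin{aligned}\mathcal D_{j+1}f_{j-1}'&=(n-j+1)(yf_j'+cf_j),\\ \mathcal D_{j+1}(yf_j')&=(n-j)y(yf_{j+1}'+cf_{j+1})-yf_j'+2cqf_j',\\ \mathcal D_{j+1}f_j&=(n-j)yf_{j+1}+f_j.\end{aligned}$$
These three lines combine to
$$\begin{aligned}\mathcal D_{j+1}K_j&=(n-j)y\big(f_j'+yf_{j+1}'+c(2j-n)f_{j+1}\big)+c\,\mathcal D_jf_j\\&=(n-j)yK_{j+1}.\end{aligned}$$
Together with (4.4) and (4.6), this yields
$$\mathcal D_mR_{m-1}=kmcd\,q,\qquad \mathcal D_{j+1}R_j=(n-j)yR_{j+1}\quad(1\le j\le m-2).$$
As $d\ge0$, downward induction shows that each $R_j$ has nonnegative coefficients and vanishes at $0$. Integration of (4.5) proves (4.1). ∎

**Remark 4.2.** For $n=2$ and $k=1$, (4.1) says that $\int\det M=4\pi+\frac3{64}\int|\nabla\varphi|^4$. If $k=\frac n2+1$, then $m=\frac n2$, all $R_j$ vanish, and $\frac12M$ is the Schouten tensor of $e^{-\varphi}g_{\mathbb S^n}$. In that case (4.1) is the known conformal invariance of the total $\sigma_{n/2}$-curvature [22].

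## 5. Proof Of The Main Theorems

Let $B>0$ be as in (2.3) and let $\varphi$ be any smooth function. By (2.1) and $a=\frac{2ck}{m+1}$,
$$ck\,\sigma_{m-1}(B)I-aT_{m-1}(B)=ckN.$$
Integrating by parts with (2.4), we obtain
$$\frac1k\int_{\mathbb S^n}T_{m-1}(B):M[\varphi]\,dx=\int_{\mathbb S^n}\big(\sigma_{m-1}(B)-\langle\xi,p\rangle-cN(p,p)\big)\,dx.\tag{5.1}$$
We shall also use $\binom nm=\binom n{k-1}$ and $\frac mk\binom nm=\binom nk$.

**Proof of Theorem 1.2.** Let $\varphi$ be given by Theorem 3.3 with $\rho=\sigma_m(B)$. Then $\sigma_m(M)/\sigma_m(B)$ is constant. By (2.2), Proposition 4.1 and (2.5),
$$\begin{aligned}\frac1k\int T_{m-1}(B):M&\ge\frac mk\Big(\int\sigma_m(M)\Big)^{\frac1m}\Big(\int\sigma_m(B)\Big)^{\frac{m-1}m}\\&\ge\binom nk\omega_n\,\mathcal I_{k-1}^{\frac{m-1}m}.\end{aligned}\tag{5.2}$$
On the other hand, since $N>0$,
$$-\langle\xi,p\rangle-cN(p,p)\le\frac1{4c}N^{-1}(\xi,\xi).$$
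Insert this into (5.1) and use (2.5) and (5.2). The result is (1.5). The last assertion follows from $P_k\le T_k$ and Lemma 2.2. ∎

**Proof of Theorem 1.1.** Assume (1.3). Then (1.2) follows from Theorem 1.2, because $T_k\le\sigma_kI$ when $\chi\ge0$.

Suppose that equality holds and $\chi>0$. The strict inequalities in (1.4) force $Dt=0$, so $\xi=0$. Then (5.1) and (5.2) force $p=0$. Hence $M=I$ and $\sigma_m(B)$ is constant. Equality in (1.2) now means equality in Maclaurin's inequality between $\sigma_{m-1}(B)$ and $\sigma_m(B)$ at every point. So $B$ is a constant multiple of $I$, and $S$ is a round sphere in a time slice. Such spheres clearly give equality.

It remains to show that each condition in (1.3) is necessary.

*Case (i): $l\le k-2$.* Choose a smooth convex function $g\ge0$ on $\mathbb R^{n-l-1}$ which vanishes near $0$ and tends to infinity at infinity. The convex hypersurface
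$$\Sigma=\{(z',z'')\in\mathbb R^{l+2}\times\mathbb R^{n-l-1}:\ |z'|^2+g(z'')=1\}$$
contains an open piece $\mathcal O$ of the cylinder $\mathbb S^{l+1}\times\mathbb R^{n-l-1}$. Let $Y$, $\nu$, $W$ be its position, outer normal and Weingarten map. For $0\le r\in C_c^\infty(\mathcal O)$, the immersion $X=(-r,Y+r\nu)$ is null convex with $\chi=W(I+rW)^{-1}$.

On $\mathcal O$ the rank of $\chi$ is $l+1<k$, so $\sigma_k(\chi)=0$ there. Hence the left side of (1.2) does not depend on $r$. But on $\mathcal O$,
$$\sigma_l(\chi)\,d\mu=(l+1)(1+r)\,d\mu_\Sigma,$$
so the right side is unbounded. Thus (1.2) fails for every $\lambda$.

*Case (ii): $l=k-1$ and $k>\frac n2+1$.* Take $h=0$ and $r=f^{2/(m-1)}$, with $f>0$ smooth. By (2.5), the left side of (1.2) is at most $C\|f\|_{H^1}^2$. The right side is a positive multiple of $\|f\|_{L^s}^2$ with $s=\frac{2m}{m-1}$. Here $2m<n$, so $s>\frac{2n}{n-2}$.

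Let $f=1+\varepsilon^{-(n-2)/2}\eta(\cdot/\varepsilon)$ in normal coordinates, with a nonzero bump function $\eta\ge0$. As $\varepsilon\to0$, these functions are bounded in $H^1$ and unbounded in $L^s$. Again (1.2) fails for every $\lambda$.

*Case (iii): $l=k-1$ and $k\le\frac n2+1$.* We assume (1.2) for all $S$ and show that $\lambda\ge\Lambda$.

Let $\eta\in C_c^\infty(\mathbb R^n)$ satisfy $B_0:=I+\partial^2\eta>0$. In normal coordinates $z$ at a point of $\mathbb S^n$, put
$$h=\varphi=\varepsilon^2\eta(z/\varepsilon),\qquad r=1-2c\Big(\varphi+\frac q2\Big).$$
Outside a set of measure $O(\varepsilon^n)$ we have $B=M=I$ and $p=0$. On that set,
$$B=B_0(z/\varepsilon)+O(\varepsilon^2),\qquad M-B=O(\varepsilon^2),\qquad p=O(\varepsilon),\qquad \nabla r=-2cBp+O(\varepsilon^3).$$
In particular $B>0$ for small $\varepsilon$.

Since $R_j(0)=0$, (4.1) gives $\int\sigma_m(M)=\binom nm\omega_n+O(\varepsilon^{n+4})$. Hence $\mathcal I_{k-1}=1+O(\varepsilon^{n+2})$. Taylor's formula at $B$ gives
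$$T_{m-1}(B):M=\sigma_m(M)+(m-1)\sigma_m(B)+O(|M-B|^2).$$
Therefore
$$\begin{aligned}\frac1k\int T_{m-1}(B):M&=\binom nk\omega_n\,\frac{1+(m-1)\mathcal I_{k-1}}m+O(\varepsilon^{n+4})\\&=\binom nk\omega_n\,\mathcal I_{k-1}^{\frac{m-1}m}+O(\varepsilon^{n+4}).\end{aligned}\tag{5.3}$$

Define
$$U_1=\int_{\mathbb R^n}\big(B_0T_{m-2}(B_0)\big)(\partial\eta,\partial\eta),\qquad U_2=\int_{\mathbb R^n}T_{m-1}(B_0)(\partial\eta,\partial\eta).$$
By (5.1), the left side of (5.3) equals
$$\int\sigma_{m-1}(B)+c\,\varepsilon^{n+2}\big(U_1-\vartheta U_2+o(1)\big).$$
By (2.5) and (2.1),
$$\int_S\sigma_k(\chi)|Dt|^2d\mu=4c^2\varepsilon^{n+2}\big(U_1+U_2+o(1)\big).$$
Letting $\varepsilon\to0$ in (1.2), we conclude that
$$4c\lambda\,(U_1+U_2)\ge U_1-\vartheta U_2.\tag{5.4}$$

Finally we choose $\eta$. Let $0<\delta<\frac12$, and let $\zeta$ be smooth and nondecreasing, with $\zeta=\delta$ on $[0,1]$ and $\zeta=1$ on $[1+\delta,\infty)$. Let $\eta$ be the compactly supported radial function with $\partial\eta=(\zeta(|z|)-1)z$. The radial eigenvalue of $B_0$ is $\zeta+|z|\zeta'$, and the others equal $\zeta$. So $B_0>0$, and
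$$U_2=\binom{n-1}{m-1}\int_{\mathbb R^n}\zeta^{m-1}(1-\zeta)^2|z|^2\,dz\le C(n)\,\delta,$$
$$U_1\ge\int_{\mathbb R^n}\zeta^{m-2}(1-\zeta)^2\zeta'\,|z|^3\,dz\ge\omega_{n-1}\int_{1/2}^1s^{m-2}(1-s)^2\,ds.$$
As $\delta\to0$, (5.4) yields $4c\lambda\ge1$, that is, $\lambda\ge\Lambda$. ∎

**Proof of Corollary 1.3.** For $k=1$ we have $1-\Lambda=\frac n{2(n+1)}$, so (i) follows from Theorem 1.1 and Lemma 2.3. For $k=2$ and $n\ge3$ we have $\Lambda=\frac{n+2}{2n}<1$, so (ii) follows from Theorem 1.2 and Lemma 2.3. ∎

**Proof of Corollary 1.4.** Realize $\mathbb H^{n+1}$ as the past unit hyperboloid, with $t=-V$. Then $L=(X+\mathbf n)/(V+v)$ is a null normal of $\Sigma$ with $dt(L)=-1$. The eigenvalues of $\chi$ are $(\kappa_i+1)/(V+v)\ge0$, and $1+|Dt|^2=V^2-v^2$. Now apply Theorem 1.1 with $\lambda=1$. ∎

## 6. Reference

[1] W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality. *Ann. of Math.* **138** (1993), 213–242.

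[2] S. Brendle, P.-K. Hung and M.-T. Wang, A Minkowski inequality for hypersurfaces in the anti-de Sitter–Schwarzschild manifold. *Comm. Pure Appl. Math.* **69** (2016), 124–144.

[3] S. Brendle and M.-T. Wang, A Gibbons–Penrose inequality for surfaces in Schwarzschild spacetime. *Comm. Math. Phys.* **330** (2014), 33–43.

[4] L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III. *Acta Math.* **155** (1985), 261–301.

[5] S.-Y. A. Chang and Y. Wang, Inequalities for quermassintegrals on $k$-convex domains. *Adv. Math.* **248** (2013), 335–377.

[6] S.-Y. S. Chen, Local estimates for some fully nonlinear elliptic equations. *Int. Math. Res. Not.* (2005), 3403–3425.

[7] S. Ding and G. Li, A class of curvature flows expanded by support function and curvature function. *Proc. Amer. Math. Soc.* **148** (2020), 5331–5341.

[8] C. Gerhardt, Flow of nonconvex hypersurfaces into spheres. *J. Differential Geom.* **32** (1990), 299–314.

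[9] G. W. Gibbons, Collapsing shells and the isoperimetric inequality for black holes. *Classical Quantum Gravity* **14** (1997), 2905–2915.

[10] M. Gromov, Convex sets and Kähler manifolds. In *Advances in Differential Geometry and Topology*, World Scientific, 1990, 1–38.

[11] P. Guan and J. Li, The quermassintegral inequalities for $k$-convex starshaped domains. *Adv. Math.* **221** (2009), 1725–1732.

[12] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*. Reidel, 1987.

[13] T. Luo, Y. Wei and R. Zhou, Alexandrov–Fenchel inequalities for convex domains in the sphere. arXiv:2609.13829.

[14] M. Mars and A. Soria, On the Penrose inequality for dust null shells in the Minkowski spacetime of arbitrary dimension. arXiv:1203.2872.

[15] R. Penrose, Naked singularities. *Ann. New York Acad. Sci.* **224** (1973), 125–134.

[16] G. Qiu and C. Xia, Classical Neumann problems for Hessian equations and Alexandrov–Fenchel's inequalities. arXiv:1607.03868.

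[17] R. C. Reilly, On the Hessian of a function and the curvatures of its graph. *Michigan Math. J.* **20** (1973), 373–383.

[18] R. Sacksteder, On hypersurfaces with no negative sectional curvatures. *Amer. J. Math.* **82** (1960), 609–630.

[19] D. Serre, Divergence-free positive symmetric tensors and fluid dynamics. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **35** (2018), 1209–1234.

[20] K. P. Tod, Penrose's quasi-local mass and the isoperimetric inequality for static black holes. *Classical Quantum Gravity* **2** (1985), L65–L68.

[21] J. Urbas, An expansion of convex hypersurfaces. *J. Differential Geom.* **33** (1991), 91–125.

[22] J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations. *Duke Math. J.* **101** (2000), 283–316.

[23] J. Wan and Y. Wang, The Gibbons–Penrose inequality in Minkowski spacetime. arXiv:2611.08609.

[24] M.-T. Wang, Y.-K. Wang and X. Zhang, Minkowski formulae and Alexandrov theorems in spacetime. arXiv:1409.2190.

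[25] Y. Wei and X. Zhang, Alexandrov–Fenchel inequalities for convex bodies in hyperbolic space. arXiv:2611.41083.
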